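\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vr}{{\rm vr}}
\newcommand{\povr}{{\rm povr}}

\begin{document}

\title{\bf Sparse random vectors and the optimal lower bound for the projection outer volume ratio of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We prove that for every convex body $K$ in $\R^n$ there is a symmetric polytope $L$ with the following property: for each $1\ls m\ls n/2$, the volume ratio of any projection of $L$ of codimension $m$, with respect to any projection of $K$ of the same codimension, is at least $c\min\{\sqrt n,\sqrt{(n/m)\log(en/m)}\}$. The bound is attained when $K$ is the Euclidean ball. This determines, up to absolute constants, the smallest possible value of the projection outer volume ratio of Galicer, Litvak, Merzbacher and Pinasco. It also closes the logarithmic gap in Litvak's estimates for the ball, where neither of the two known bounds turns out to be sharp.

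The proof tests inclusions against sparse random sign vectors, which handles all projections at once. We also give a version for sections of not-necessarily symmetric bodies.
\end{abstract}

\section{Introduction}

The volume ratio of two convex bodies $L,K$ of the same dimension $k$ is
\[
\vr(L,K):=\inf\bigl\{(|L|/|T(K)|)^{1/k}:\ T\ \hbox{affine},\ T(K)\subseteq L\bigr\}.
\]
In $\R^n$ it never exceeds $C\sqrt n\log(n+1)$, by a theorem of Giannopoulos and Hartzoulaki \cite{GH}, and Galicer, Merzbacher and Pinasco \cite{GMP26} have recently lowered this to $C\sqrt{n\log(n+1)}$. Improving on Khrabrov \cite{Kh}, the latter authors had earlier shown \cite{GMP21} that for every $K$ there is a symmetric body $L$ with
\begin{equation}\label{eq:GMP}
\vr(L,K)\gs c\sqrt n .
\end{equation}

How much of \eqref{eq:GMP} survives if both bodies may first be projected? To study this, Galicer, Litvak, Merzbacher and Pinasco \cite{GLMP} introduced the \emph{projection outer volume ratio}
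\[
\povr_k(K):=\sup_L\ \inf_{F,F'\in G_{n,k}}\vr(P_FL,P_{F'}K),
\]
where $L$ runs over all convex bodies in $\R^n$ and $P_F$ is the orthogonal projection onto $F$. (Oblique projections give the same quantity.) For the companion parameter, in which $K$ and $L$ exchange places, they found lower bounds valid for all $K$. For $\povr_k$ they showed that the Euclidean ball obstructs such bounds in proportional dimensions: $\povr_{\lambda n}(B_2^n)\ls C(\lambda)$ for $0<\lambda<1$.

Litvak \cite{Litvak} then proved that $\povr_k(B_2^n)\ls C$ for all $k\ls n/2$. For $k=n-m$ with $1\ls m<n/2$ he obtained
\begin{equation}\label{eq:Litvak}
c\sqrt{\frac nm}\ \ls\ \povr_{n-m}(B_2^n)\ \ls\ C\sqrt{\frac nm}\,\log\Bigl(1+\frac nm\Bigr).
\end{equation}
The upper bound rests on work of Alonso-Guti\'errez, Bastero, Bernu\'es and Paouris \cite{ABBP}, and the lower bound on classical estimates for quotients of $\ell_\infty^n$. This leaves two questions. What is the true order in \eqref{eq:Litvak}? And in this range of $k$, can some other body have a substantially smaller $\povr_k$ than the ball? We answer both. Set
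\[
\varphi_{n,m}:=\min\Bigl\{\sqrt n,\ \sqrt{\frac nm\log\frac{en}{m}}\,\Bigr\}\quad(1\ls m\ls n),\qquad \varphi_{n,0}:=\sqrt n .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds: for every convex body $K$ in $\R^n$ there is an origin-symmetric polytope $L$ such that, for all $0\ls m\ls n/2$ and all $F,F'\in G_{n,n-m}$,
\[
\vr(P_FL,P_{F'}K)\gs c\,\varphi_{n,m}.
\]
\end{theorem}

The case $m=0$ is \eqref{eq:GMP}. The polytope $L$ is random. When $K$ is the ball, the cube will do instead, and the estimate can be reversed.

\begin{theorem}\label{thm:ball}
Let $1\ls m\ls n/2$ and $k=n-m$.
\begin{itemize}
\item[\rm(i)] For every $F\in G_{n,k}$ we have $\vr(P_FB_\infty^n,B_2^k)\gs c\,\varphi_{n,m}$.
\item[\rm(ii)] For every convex body $L$ in $\R^n$ there is $F\in G_{n,k}$ with $\vr(P_FL,B_2^k)\ls C\varphi_{n,m}$.
\end{itemize}
\end{theorem}

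Together with Litvak's bound for $k\ls n/2$, the two theorems give
\begin{equation}\label{eq:answer}
\inf_K\povr_k(K)\ \simeq\ \povr_k(B_2^n)\ \simeq\ \varphi_{n,n-k}\qquad\hbox{for all }1\ls k<n .
\end{equation}

The new content lies in the lower bounds, whose proofs use only classical tools. Theorem \ref{thm:ball}(ii) is a short consequence of Gordon's inequality and a recent Gaussian comparison theorem of Brazitikos \cite{Braz}. Closely related estimates are due to Paouris and Pathak \cite{PP}.

We deduce Theorem \ref{thm:main} from a stronger statement about singular values. Write $\sigma_1(S)\gs\dots\gs\sigma_n(S)$ for the singular values of an operator $S$ on $\R^n$, and put
\[
s_{n,m}:=\frac{n}{\varphi_{n,m}^2},\qquad\hbox{so that}\quad s_{n,m}=\max\Bigl\{1,\frac{m}{\log(en/m)}\Bigr\}\ \hbox{ for }m\gs1 .
\]
The regular position in the next statement is defined in Subsection \ref{sub:regular}, and $\gamma_n$ is the standard Gaussian measure.

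\begin{proposition}\label{prop:singular}
Let $K$ be an origin-symmetric convex body in $\R^n$ in regular position. There is an origin-symmetric polytope $L$ with $\gamma_n(L)\gs e^{-Cn}$ such that, whenever $0\ls m\ls n/2$, $F\in G_{n,n-m}$ and a linear map $S:\R^n\to\R^n$ satisfies $S(K)\subseteq P_FL$, we have
\[
\sigma_i(S)\ls C\Bigl(\frac ni\Bigr)^6\sqrt{s_{n,m}}\qquad(1\ls i\ls n).
\]
\end{proposition}

Combining random polytopes with a net of operators is Gluskin's method \cite{Gl}, which also underlies \cite{Kh,GMP21,GLMP}. To deal with the projection $P_F$ we compare sparse vectors with a volumetric net in the $m$-dimensional space $F^\perp$. A comparison of this kind is familiar from the lower bound of Garnaev and Gluskin for the Gelfand widths of $B_1^n$ \cite{GG} (see also \cite{FPRU}). Here it takes the form of an inequality for expected support functions (Lemma \ref{lem:key}), which applies to an arbitrary set and involves no union bound over $F$.

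\section{Preliminaries}

The letters $c,C$ denote positive absolute constants which may change from line to line. We write $a\lesssim b$ for $a\ls Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. We use $|\cdot|$ both for the Euclidean norm and for volume in the appropriate dimension; recall that $|B_2^k|^{1/k}\simeq k^{-1/2}$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$. For a subspace $U$ we set $B_U=B_2^n\cap U$. The support function of a compact set $M\subset\R^n$ is $h_M$, and its Gaussian width is $w(M):=\E h_M(G_n)$, where $G_n$ is a standard Gaussian vector in $\R^n$. Note that $\sqrt{n/2}\ls\E|G_n|\ls\sqrt n$.

\subsection{Regular position and nets}\label{sub:regular}

Let $N(A,B)$ be the least number of translates of $B$ needed to cover $A$. By a theorem of Pisier \cite{Pisier}, there is an absolute constant $C_0\gs1$ such that every origin-symmetric convex body in $\R^n$ has a linear image $K$ with
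\begin{equation}\label{eq:Pisier}
\max\{N(K,uB_2^n),\,N(B_2^n,uK)\}\ls\exp(C_0n/u)\qquad(u\gs C_0).
\end{equation}
We then say that $K$ is in \emph{regular position}.

The unit ball of a $d$-dimensional normed space has an $\eta$-net with at most $(1+2/\eta)^d$ points. We need the following consequence.

\begin{lemma}\label{lem:net}
Let $0<\varepsilon\ls b$. There is a set $\mathcal R$ of operators on $\R^n$ with $\log\#\mathcal R\ls Cn^2\log(2b/\varepsilon)$ such that every $S$ with $\sigma_i(S)\ls b(n/i)^6$ for all $i$ satisfies $\|S-R\|\ls\varepsilon$ for some $R\in\mathcal R$.
\end{lemma}

\begin{proof}
Split the singular value decomposition of $S$ as $S=\sum_lS_l$, $0\ls l\ls\log_2n$, where $S_l$ collects the indices $n2^{-l-1}<i\ls n2^{-l}$. Then $S_l=b_lXY^{\mathsf T}$, where $b_l=2^{6(l+1)}b$ and $X,Y$ are $n\times\lfloor n2^{-l}\rfloor$ matrices of norm at most $1$. Replace $X$ and $Y$ by points of an $\eta_l$-net in the operator norm, with $\eta_l=\varepsilon2^{-l-2}/b_l$. This changes $S_l$ by at most $\varepsilon2^{-l-1}$. The logarithm of the total number of choices is at most $\sum_l2n^22^{-l}\log(3/\eta_l)\lesssim n^2\log(2b/\varepsilon)$.
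\end{proof}

\subsection{Volume comparison results}\label{sub:volume}

\noindent\emph{1. Urysohn's inequality.} A convex body $M$ in a $j$-dimensional subspace satisfies $w(M)\gs\sqrt{j/2}\,(|M|/|B_2^j|)^{1/j}$.

\medskip
\noindent\emph{2. Sections of the cube.} Vaaler \cite{Vaaler} proved that $|B_\infty^n\cap F|\gs2^k$ for every $F\in G_{n,k}$.

\medskip
\noindent\emph{3. Inscribed ellipsoids.} By Ball's theorem \cite{Ball}, $\vr(L,B_2^k)\lesssim\sqrt k$ for every convex body $L$ in $\R^k$.

\medskip
\noindent\emph{4. Projections and orthogonal sections.} The Rogers--Shephard inequality \cite{RS} states that $|P_FL|\,|L\cap(y+F^\perp)|\ls\binom nk|L|$ for every convex body $L$ in $\R^n$, every $F\in G_{n,k}$ and every $y\in F$.

\subsection{Gaussian estimates and isotropic bodies}\label{sub:Gauss}

The first four facts are standard; see e.g. \cite{AGM}. A Gaussian matrix means one with independent standard Gaussian entries.
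\begin{itemize}
\item If $f$ is $b$-Lipschitz, then $\mathbb P(f(G_n)\ls\E f(G_n)-\tau)\ls\exp(-\tau^2/2b^2)$.
\item If $\Gamma$ is an $N\times n$ Gaussian matrix and $N\gs16n$, then with probability at least $1-2e^{-N/32}$
\begin{equation}\label{eq:isom}
\tfrac12\sqrt N\,|y|\ls|\Gamma y|\ls2\sqrt N\,|y|\qquad\hbox{for all }y\in\R^n .
\end{equation}
\item (\v Sid\'ak) The Gaussian measure of an intersection of origin-symmetric slabs is at least the product of their measures.
\item (Gordon) If $\Omega\subseteq S^{n-1}$ is closed and nonempty, and $\Gamma$ is an $m\times n$ Gaussian matrix, then $\E\min_{x\in\Omega}|\Gamma x|\gs\E|G_m|-w(\Omega)$. In particular, if $w(\Omega)<\sqrt{m/2}$, then some subspace of codimension $m$ misses $\Omega$.
\end{itemize}

Call a convex body \emph{isotropic} if a uniform random point $X$ in it has mean zero and identity covariance. Brazitikos \cite[Corollary 1.3, inequality (11), with one summand]{Braz} shows that, for such an $X$, for every sublinear $b$-Lipschitz function $f$ on $\R^n$ and every $1\ls m\ls n$,
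\begin{equation}\label{eq:Braz}
\E f(G_n)\ls C_1\sqrt{\log(en/m)}\;\E f(X)+\tfrac14\,b\sqrt m ,
\end{equation}
with $C_1$ absolute. His proof relies on the dimension-free Poincar\'e inequality for isotropic log-concave measures. We use \eqref{eq:Braz} only for Theorem \ref{thm:ball}(ii).

\section{Sparse vectors and projections: proof of Theorem \ref{thm:ball}}

For $0<\delta\ls1$, a \emph{$\delta$-sparse vector} is a random vector $\xi\in\R^N$ whose coordinates are independent, equal $1$ and $-1$ with probability $\delta/2$ each, and vanish otherwise. Thus $\E\|\xi\|_1=\delta N$, and $\E|A\xi|^2=\delta\|A\|_{\rm HS}^2$ for every matrix $A$. Put $\ell(\delta):=\log(e/\delta)\gs1$.

\begin{lemma}\label{lem:sparse}
Let $\xi\in\R^N$ be $\delta$-sparse.
\begin{itemize}
\item[\rm(a)] If $y_1,\dots,y_q\in bB_2^N$, then $\E\max_i\langle\xi,y_i\rangle\ls2b\sqrt{2\log q/\ell(\delta)}$.
\item[\rm(b)] If $\Pi$ is an orthogonal projection of rank $j$ and $\delta j\gs1$, then $\E|\Pi\xi|\gs\frac12\sqrt{\delta j}$.
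\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\ell=\ell(\delta)$. If $|\tau|\ls\ell$, then
\[
\E e^{\tau\xi_1}=1+\delta(\cosh\tau-1)\ls1+\delta\tau^2\,\frac{\cosh\ell-1}{\ell^2}\ls1+\frac{e\tau^2}{2\ell^2}.
\]
If $|\tau|>\ell$, then $\E e^{\tau\xi_1}\ls e^{|\tau|}\ls e^{\tau^2/\ell}$. Hence $\E e^{\tau\xi_1}\ls\exp(2\tau^2/\ell)$ for all $\tau$. It follows that $\E\max_i\langle\xi,y_i\rangle\ls\tau^{-1}\log q+2\tau b^2/\ell$ for all $\tau>0$, and we optimise in $\tau$.

(b) Let $Z=|\Pi\xi|^2$. Then $\E Z=\delta j$, and expanding the square gives
\[
\E Z^2\ls\delta\sum_i\Pi_{ii}^2+\delta^2j^2+2\delta^2\|\Pi\|_{\rm HS}^2\ls4(\delta j)^2 .
\]
By H\"older's inequality, $\E\sqrt Z\gs(\E Z)^{3/2}(\E Z^2)^{-1/2}\gs\frac12\sqrt{\delta j}$.
\end{proof}

The next lemma is the main tool. The subspace $H$ enters the conclusion only through its dimension.

\begin{lemma}\label{lem:key}
Let $\Gamma:\R^n\to\R^N$ be linear and injective, let $\rho>0$, and set $W=\{y:\|\Gamma y\|_\infty\ls\rho\}$. Suppose that a nonempty compact set $M\subseteq aB_2^n$ satisfies $M\subseteq W+H$ for some $m$-dimensional subspace $H$. Then, for a $\delta$-sparse $\xi\in\R^N$,
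\[
\E h_M(\Gamma^{\mathsf T}\xi)\ls3\rho\,\delta N+8a\|\Gamma\|\sqrt{\frac{m}{\ell(\delta)}} .
\]
\end{lemma}

\begin{proof}
Let $D=H\cap(aB_2^n+W)$, a symmetric convex body in $H$. If $y\in M$ and $y=v+z$ with $v\in W$ and $z\in H$, then $z=y-v\in D$. Thus $h_M\ls h_W+h_D$.

Choose $z_1,\dots,z_q\in D$ with $q\ls5^m$ and $D\subseteq\bigcup_i(z_i+\frac12D)$. Then $h_D\ls2\max_i\langle\cdot,z_i\rangle$. Write $z_i=y_i+v_i$ with $|y_i|\ls a$ and $v_i\in W$. Since $h_W(\Gamma^{\mathsf T}x)\ls\rho\|x\|_1$, we obtain
\[
h_M(\Gamma^{\mathsf T}x)\ls3\rho\|x\|_1+2\max_i\langle x,\Gamma y_i\rangle\qquad(x\in\R^N).
\]
Now take $x=\xi$ and apply Lemma \ref{lem:sparse}(a), noting that $4\sqrt{2\log5}\ls8$.
\end{proof}

We will choose $\delta$ as follows.

\begin{lemma}\label{lem:density}
Let $0\ls m\ls n$, $u\gs1$ and $\delta=4u^2s_{n,m}/n$. If $\delta\ls1$, then $\delta\,\ell(\delta)\gs um/n$.
\end{lemma}

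\begin{proof}
We may assume $m\gs1$. Let $\delta_0=s_{n,m}/n$. Since $m/\log(en/m)\ls s_{n,m}\ls m$, we have $\delta_0\ell(\delta_0)\gs m/n$. Also
\[
\ell(\delta_0)=\ell(\delta)+2\log(2u)\ls(1+2\log(2u))\,\ell(\delta)\ls4u\,\ell(\delta).
\]
Therefore $\delta\ell(\delta)\gs u\,\delta_0\ell(\delta_0)\gs um/n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:ball}.}
(i) Write $s=s_{n,m}$. Let $\mathcal E\subseteq P_FB_\infty^n$ be an ellipsoid with semi-axes $a_1\gs\dots\gs a_k$. By symmetry and convexity we may take it centred at the origin. We claim that
\begin{equation}\label{eq:axes}
a_j\lesssim(n/j)^{3/2}\sqrt s\qquad(1\ls j\ls k).
\end{equation}
Set $u=2^{10}n/j$ and $\delta=4u^2s/n$. If $\delta>1$, then $a_j\ls\sqrt n<2u\sqrt s$ and we are done.

Suppose $\delta\ls1$, and let $U$ be the span of the $j$ longest axes. Then $a_jB_U\subseteq B_\infty^n+F^\perp$. Moreover $\delta j\gs1$, and $8\sqrt{m/\ell(\delta)}\ls\frac14\sqrt{\delta j}$ by Lemma \ref{lem:density}. Apply Lemma \ref{lem:key} with $\Gamma$ the identity, $\rho=1$ and $M=a_jB_U$. Together with Lemma \ref{lem:sparse}(b), it gives
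\[
\tfrac12a_j\sqrt{\delta j}\ls a_j\,\E|P_U\xi|\ls3\delta n+\tfrac14a_j\sqrt{\delta j}.
\]
Hence $a_j\ls12n\sqrt{\delta/j}=24u\sqrt{sn/j}$, which proves \eqref{eq:axes}.

Since $k\gs n/2$,
\begin{equation}\label{eq:gm}
\Bigl(\prod_{j=1}^k\frac nj\Bigr)^{1/k}\ls\frac{en}k\ls2e .
\end{equation}
So \eqref{eq:axes} yields $|\mathcal E|^{1/k}\lesssim\sqrt{s/n}=1/\varphi_{n,m}$. On the other hand $|P_FB_\infty^n|^{1/k}\gs2$ by Vaaler's theorem, and (i) follows.

\medskip
(ii) We may assume that $L$ is isotropic. Let $X$ be uniform in $L$, and let
\[
r=4C_1\sqrt{\frac{\log(en/m)}m},\qquad f=h_{L^\circ\cap rB_2^n}.
\]
The function $f$ is sublinear and $r$-Lipschitz, and $f\ls1$ on $L$. By \eqref{eq:Braz}, $\E f(G_n)\ls r\sqrt m/2$. Hence the set $\Omega=S^{n-1}\cap r^{-1}L^\circ$ is empty or has $w(\Omega)\ls\sqrt m/2$. By Gordon's inequality some $F\in G_{n,k}$ misses $\Omega$. Then $L^\circ\cap F\subseteq rB_F$, that is, $P_FL\supseteq r^{-1}B_F$.

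The vector $P_FX$ has identity covariance, so its entropy is at most $\frac k2\log(2\pi e)$. Consequently the supremum of its density $y\mapsto|L\cap(y+F^\perp)|/|L|$ is at least $(2\pi e)^{-k/2}$. The Rogers--Shephard inequality now gives $|P_FL|\ls2^n(2\pi e)^{k/2}\ls C^k$. Thus
\[
\vr(P_FL,B_2^k)\lesssim r\sqrt k\lesssim\sqrt{\frac nm\log\frac{en}m}.
\]
By Ball's theorem we also have $\vr(P_FL,B_2^k)\lesssim\sqrt n$. \qed

\section{Proving Theorem \ref{thm:main} and Proposition \ref{prop:singular}}

For a general $K$, the set $S(K)$ need not contain a large Euclidean ball. We work instead with a subset of $S(K)$ whose Gaussian width is large compared with its radius. The loss in this comparison depends on which singular value we are estimating, so $L$ is built from slabs at several scales.

\medskip
\noindent{\it Proof of Proposition \ref{prop:singular}.}
Let $\mathcal T$ be the set of powers of two $t$ with $1\ls t<2n$. Fix $\theta=1/60$ and $A_1=2^{22}$. Let $A\gs128$ be an integer absolute constant, to be chosen in Step 1. For $t\in\mathcal T$ and $0\ls m\ls n/2$ put
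\[
N_t=Ant^2,\qquad\varepsilon_t=\frac{\theta}{\sqrt t},\qquad\delta_{t,m}=\frac{4(A_1t)^2s_{n,m}}{n}.
\]
Let $K_0=K\cap B_2^n$. For an operator $R$ on $\R^n$ and $b>0$, write $M(R,b):=R(K_0)\cap bB_2^n$. Since $K_0\subseteq B_2^n$,
\begin{equation}\label{eq:stable}
\|R-R'\|\ls\varepsilon\ls1\quad\Longrightarrow\quad M(R,b)\subseteq M(R',b+1)+\varepsilon B_2^n .
\end{equation}

\medskip
{\bf Step 1.} We construct $L$. Let $\mathcal R_t$ be the set given by Lemma \ref{lem:net} for $b=C_0t$ and $\varepsilon=\varepsilon_t$. Then $\log\#\mathcal R_t\ls C_2n^2t$, where $C_2$ is absolute and does not depend on $A$.

Let $\Gamma_t$ be an $N_t\times n$ Gaussian matrix. Whenever $\delta=\delta_{t,m}\ls1$, define
\[
\Phi_{t,m}(M):=\E_\xi\,h_M(\Gamma_t^{\mathsf T}\xi),
\]
where the expectation is only over a $\delta$-sparse $\xi\in\R^{N_t}$.

Fix $M=M(R,2)$. As a function of $\Gamma_t$, the quantity $\Phi_{t,m}(M)$ is $2\sqrt\delta$-Lipschitz in the Hilbert--Schmidt norm. Its mean is $\E|\xi|\cdot w(M)$. Since $\delta N_t\gs1$, this is at least $\frac12\sqrt{\delta N_t}\,w(M)$ by Lemma \ref{lem:sparse}(b). By Gaussian concentration, the inequality
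\begin{equation}\label{eq:good}
\Phi_{t,m}(M(R,2))\gs\sqrt{\delta_{t,m}N_t}\,\Bigl(\tfrac12w(M(R,2))-\theta\sqrt{n/t}\Bigr)
\end{equation}
fails with probability at most $\exp(-\theta^2N_tn/8t)=\exp(-\theta^2An^2t/8)$.

Choose $A$ so that $\theta^2A/8\gs C_2+3$. Then
\[
n\sum_{t\in\mathcal T}e^{-3n^2t}+\sum_{t\in\mathcal T}2e^{-N_t/32}<1 .
\]
We can therefore fix the matrices so that every $\Gamma_t$ satisfies \eqref{eq:isom}, and \eqref{eq:good} holds for all $t\in\mathcal T$, all $R\in\mathcal R_t$ and all $m$ with $\delta_{t,m}\ls1$. Define
\[
W_t=\bigl\{y:\|\Gamma_ty\|_\infty\ls2t\sqrt{N_t}\bigr\},\qquad L=\bigcap_{t\in\mathcal T}W_t .
\]
By \eqref{eq:isom} with $t=1$,
\begin{equation}\label{eq:radius}
L\subseteq4\sqrt{An}\,B_2^n .
\end{equation}
The rows of $\Gamma_t$ have length at most $2\sqrt{N_t}$, so each of the $N_t$ slabs defining $W_t$ contains $tB_2^n$. Its Gaussian measure is thus at least $1-e^{-t^2/2}\gs\exp(-2e^{-t^2/2})$. By \v Sid\'ak's inequality,
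\[
\gamma_n(L)\gs\exp\Bigl(-2An\sum_{t\in\mathcal T}t^2e^{-t^2/2}\Bigr)\gs e^{-Cn}.
\]

\medskip
{\bf Step 2.} Now let $m$, $F$ and $S\neq0$ be as in the statement. Write $s=s_{n,m}$ and $\sigma_i=\sigma_i(S)$. Choose $j$ to maximise $\sigma_j(j/n)^6$, and let $t\in\mathcal T$ satisfy $t/2<n/j\ls t$. Set
\[
u=C_0t,\qquad a=\sigma_j/u,\qquad\tilde S=S/a .
\]
It is enough to prove that
\begin{equation}\label{eq:goal}
a\lesssim t^{9/2}\sqrt s ,
\end{equation}
because then $\sigma_j(j/n)^6\lesssim t^{11/2}t^{-6}\sqrt s\ls\sqrt s$.

We first show that $M(\tilde S,1)$ has large width. Let $U$ be the span of the first $j$ right singular vectors of $S$. Put $V=S(U)$ and $\mathcal E=\{x\in U:|\tilde Sx|\ls u\}$. Then $\mathcal E\subseteq B_U$ and $\tilde S(\mathcal E)=uB_V$.

By \eqref{eq:Pisier}, $N(B_2^n,uK)\ls e^{n/t}\ls e^j$. Hence some translate of $uK$ meets $\mathcal E$ in a convex set $\mathcal E'$ with $|\mathcal E'|\gs e^{-j}|\mathcal E|$. The set $Z=(\mathcal E'-\mathcal E')/2u$ lies in $K\cap u^{-1}\mathcal E\subseteq K_0$, so $\tilde S(Z)\subseteq M(\tilde S,1)$. By the Brunn--Minkowski inequality, $|\tilde S(Z)|\gs e^{-j}|B_V|$. Urysohn's inequality now gives
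\begin{equation}\label{eq:width}
w(M(\tilde S,1))\gs e^{-1}\sqrt{j/2}\gs\tfrac14\sqrt{n/t}.
\end{equation}

Write $\delta=\delta_{t,m}$ and $N=N_t$, and suppose that $\delta>1$. By \eqref{eq:width}, $M(\tilde S,1)$ contains a point of norm at least $1/(4\sqrt t)$. Since $aM(\tilde S,1)\subseteq P_FL$, \eqref{eq:radius} gives $a\lesssim\sqrt{nt}$. But $\delta>1$ means $n<4A_1^2t^2s$, so \eqref{eq:goal} holds. From now on we assume $\delta\ls1$.

\medskip
{\bf Step 3.} We pass to the net. By the choice of $j$, for all $i$,
\[
\sigma_i(\tilde S)\ls u(j/i)^6\ls C_0t(n/i)^6 .
\]
So there is $R\in\mathcal R_t$ with $\|\tilde S-R\|\ls\varepsilon_t$. By \eqref{eq:stable} and \eqref{eq:width},
\[
w(M(R,2))\gs(\tfrac14-\theta)\sqrt{n/t}.
\]
Also $\Phi_{t,m}(B_2^n)\ls\sqrt\delta\,\|\Gamma_t\|_{\rm HS}\ls2\sqrt{\delta Nn}$. Using \eqref{eq:stable} once more, and then \eqref{eq:good}, we get
\begin{equation}\label{eq:lower}
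\begin{split}
\Phi_{t,m}(M(\tilde S,3))&\gs\Phi_{t,m}(M(R,2))-2\varepsilon_t\sqrt{\delta Nn}\\
&\gs\Bigl(\frac18-\frac72\theta\Bigr)\sqrt{\frac{\delta Nn}t}\ \gs\ \frac1{16}\sqrt{\frac{\delta Nn}t}.
\end{split}
\end{equation}

\medskip
{\bf Step 4.} The set $aM(\tilde S,3)$ lies in $3aB_2^n$, and also in $S(K)\subseteq P_FL\subseteq W_t+F^\perp$. Apply Lemma \ref{lem:key} with $\Gamma=\Gamma_t$ and $\rho=2t\sqrt N$. Together with \eqref{eq:lower}, it gives
\[
\frac a{16}\sqrt{\frac{\delta Nn}t}\ \ls\ 6t\,\delta N^{3/2}+48a\sqrt{\frac{Nm}{\ell(\delta)}} .
\]
By Lemma \ref{lem:density}, $m/\ell(\delta)\ls\delta n/(A_1t)$. As $48/\sqrt{A_1}\ls1/32$, the last term is at most half of the left-hand side. Therefore
\[
a\ls192\,t^{3/2}N\sqrt{\delta/n}=384AA_1\,t^{9/2}\sqrt s ,
\]
which is \eqref{eq:goal}. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm:main}.}
If $L'$ is origin-symmetric and $T(K')+x\subseteq L'$ with $T$ linear, then $\frac12T(K'-K')\subseteq L'$. By the Brunn--Minkowski inequality this set has volume at least $|T(K')|$, so $\vr(L',K')\gs\vr(L',K'-K')$. Since projections commute with taking the difference body, we may assume that $K$ is origin-symmetric. Up to linear equivalence, the family of $k$-dimensional projections of $K$ is unchanged when $K$ is replaced by a linear image. So we may also assume that $K$ is in regular position.

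Let $L$ be the polytope of Proposition \ref{prop:singular}, let $k=n-m\gs n/2$, and let $F,F'\in G_{n,k}$. Then
\[
(2\pi)^{-k/2}|P_FL|\gs\gamma_n(P_FL+F^\perp)\gs\gamma_n(L)\gs e^{-Cn},
\]
so $|P_FL|^{1/k}\gs c$.

Consider any full-dimensional affine image of $P_{F'}K$ contained in $P_FL$. Both bodies are symmetric, so we may centre this image at the origin. It is then $S(K)$ for a linear map $S:\R^n\to F$ of rank $k$. By \eqref{eq:Pisier}, $K$ is covered by at most $e^n$ translates of $C_0B_2^n$. Hence, by Proposition \ref{prop:singular} and \eqref{eq:gm},
\[
|S(K)|^{1/k}\ls e^{n/k}C_0\,|B_2^k|^{1/k}\Bigl(\prod_{i=1}^k\sigma_i(S)\Bigr)^{1/k}\lesssim\sqrt{\frac{s_{n,m}}n}=\frac1{\varphi_{n,m}} .
\]
This gives $\vr(P_FL,P_{F'}K)\gtrsim\varphi_{n,m}$. \qed

\section{Remarks and applications}

1. By \eqref{eq:answer}, the bound \eqref{eq:GMP} survives projections of codimension $m\lesssim\log n$ with no loss in order, for every $K$. It fails for the ball as soon as $m/\log n\to\infty$. The lower bound in \eqref{eq:Litvak} would have suggested a loss whenever $m\to\infty$.

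\medskip
\noindent 2. The theorem of Garnaev and Gluskin bounds from below the radius of a Euclidean ball containing a section $B_1^n\cap F$ of codimension $m$. By polarity, \eqref{eq:axes} gives a bound of the same order for the volume radius of every ellipsoid containing this section.

\subsection{Sections of non-symmetric convex bodies}

For a convex body $K$ with the origin in its interior, write $K_{\rm out}={\rm conv}(K,-K)$ and $K_{\rm in}=K\cap(-K)$. Vritsiou \cite[Section 4 and Corollary 11]{Vr} compared the projections of these two bodies. In particular, if $K$ has barycentre or Santal\'o point at the origin, $k\gs n/2$ and $F\in G_{n,k}$, then $|P_FK_{\rm out}|^{1/k}\lesssim|P_FK_{\rm in}|^{1/k}$.

The class of such bodies is closed under polarity. Apply her estimate to $K^\circ$, and use the Blaschke--Santal\'o and Bourgain--Milman inequalities for symmetric bodies. This gives
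\begin{equation}\label{eq:sections}
|K\cap F|^{1/k}\simeq|K_{\rm out}\cap F|^{1/k}.
\end{equation}
The same two inequalities show that $\vr(L',K')\simeq\vr(K'^\circ,L'^\circ)$ for origin-symmetric $K',L'$.

\begin{corollary}
Let $1\ls m\ls n/2$ and $k=n-m$, and let $K$ be a convex body in $\R^n$ with barycentre or Santal\'o point at the origin.
\begin{itemize}
\item[\rm(i)] There is an origin-symmetric polytope $M$ such that $\vr(K\cap F',M\cap F)\gs c\,\varphi_{n,m}$ for all $F,F'\in G_{n,k}$.
\item[\rm(ii)] There is $F\in G_{n,k}$ such that $\vr(B_2^k,K\cap F)\ls C\varphi_{n,m}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $L$ be given by Theorem \ref{thm:main} for the body $(K_{\rm out})^\circ$, and let $M=L^\circ$. By \eqref{eq:sections} and the inclusion $K\subseteq K_{\rm out}$,
\[
\vr(K\cap F',M\cap F)\gtrsim\vr(K_{\rm out}\cap F',M\cap F)\simeq\vr\bigl(P_FL,P_{F'}(K_{\rm out})^\circ\bigr)\gtrsim\varphi_{n,m}.
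\]
(ii) In the same way,
\[
\vr(B_2^k,K\cap F)\lesssim\vr(B_2^k,K_{\rm out}\cap F)\simeq\vr\bigl(P_F(K_{\rm out})^\circ,B_2^k\bigr).
\]
It remains to choose $F$ by Theorem \ref{thm:ball}(ii).
\end{proof}

By (ii), the order in (i) cannot be improved when $K=B_2^n$.

\end{document}
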